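\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\slhat}{\widehat{\mathfrak{sl}}_2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Bi}{\mathbf{i}}
\newcommand{\schur}{\mathsf{s}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\Res}{\operatorname{Res}}
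\newcommand{\res}{\operatorname{res}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\run}{\operatorname{run}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf Prime tensor ideals for affine Khovanov-Lauda-Rouquier algebras}
\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
We classify the {\bf prime tensor ideals} in the category of finite
dimensional graded modules over the Khovanov-Lauda-Rouquier algebras of
any affine Lie algebra, over any field. With one exception, the non-zero
primes are the {\bf Demazure ideals}, which are indexed by the affine
Weyl group $W$. In these cases, we also show that tensor ideals satisfy
the ascending chain condition.

The exception is $\slhat$ in characteristic $0$. There the non-zero
primes are indexed by $W\times\Z_{\geq0}$, and the extra integer counts
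the poles of a rational loop.
\end{quote}
}
\bigskip

\section{Introduction}

In this paper, we determine the prime spectrum of the category $\cC$ of
finite dimensional graded modules over the Khovanov-Lauda-Rouquier (KLR)
algebras \cite{KLI,KLII,Rou} of an affine Lie algebra $\fg$. This
category is monoidal under the induction product $\circ$. A {\bf tensor
ideal} is a Serre subcategory which is closed under products with
arbitrary modules. A proper tensor ideal is {\bf prime} if it can only
contain $M\circ M'$ by containing $M$ or $M'$. When $\fg$ is symmetric
and the field has characteristic $0$, the simple modules give the dual
canonical basis \cite{VV}, so tensor ideals are the ideals in the
coordinate ring of the unipotent group which are spanned by part of that
basis.

There is one evident supply of primes. Given a reduced expression
$w=s_{i_1}\cdots s_{i_\ell}$ in the Weyl group $W$, the {\bf Demazure
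ideal} $\cJ_w$ consists of the modules whose characters contain no word
of the form $i_1^{a_1}\cdots i_\ell^{a_\ell}$. Vashaw and Yakimov
\cite{VY} developed the theory of spectra of such categories, and used
primes of this kind to categorify Richardson varieties. The same ideals
occur in the localization theory of Kashiwara, Kim, Oh and Park
\cite{KKOP}. The problem is to decide whether there are any others.

In finite type, the answer is suggested by ring theory: the
torus-invariant primes of $U_q(\fn)$ are indexed by $W$, by work of
Joseph and Gorelik \cite{Jos,Gor} (see also \cite{Yak}). The classical
arguments begin by choosing an extreme vector in a finite dimensional
space, and they don't apply to loop algebras, whose ideal theory is
quite different \cite{BS,PS}. As far as we know, the primes of $\cC$
have not been classified in any infinite type. We do this in all affine
types, twisted or not, for the standard choice of parameters recalled in
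Section \ref{sec:modules}. Call the case where $\fg=\slhat$ and the
field has characteristic $0$ {\bf exceptional}.

\begin{itheorem}\label{th:A}
Outside the exceptional case, the prime tensor ideals of $\cC$ are $0$
and the ideals $\cJ_w$ for $w\in W$. We have $\cJ_w\subset\cJ_v$ if and
only if $v\leq w$.
\end{itheorem}

This gives strong control over all tensor ideals, even though the
Grothendieck ring of $\cC$ is a polynomial ring in infinitely many
variables.

\begin{itheorem}\label{th:B}
Outside the exceptional case, every non-zero tensor ideal contains some
$\cJ_w$, and tensor ideals satisfy the ascending chain condition. In
particular, given a module $M\neq0$ and a dominant weight $\la$, all but
finitely many simple modules over the cyclotomic quotients $R^\la$ occur
as composition factors of modules $M\circ M'$.
\end{itheorem}

To see what goes wrong in the exceptional case, consider the
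one-dimensional module $A_n$ for $\slhat$ whose only word is $(01)^n$.
In characteristic $p$, Theorem \ref{th:B} shows that any non-zero tensor
ideal contains $A_n$ for $n\gg0$. In characteristic $0$, we will find a
non-zero prime which contains none of these modules. The classes of its
objects, viewed as functions on the unipotent loop group, all vanish at
\[
\frac{1}{1-t}\begin{pmatrix}1+t&4t\\1&1+t\end{pmatrix}.
\]
This loop has a pole, so it lies in no Schubert variety. In the language
of Lam and Pylyavskyy \cite{LP}, it is the product of a whirl and a
curl. Such loops account for all the missing primes.

\begin{itheorem}\label{th:C}
In the exceptional case, the non-zero prime tensor ideals are in
bijection with $W\times\Z_{\geq0}$. The prime $\cJ_{w,b}$ consists of
the modules whose classes vanish on an explicit family of rational loops
of dimension $\ell(w)+3b$. A generic member of this family has $b$ poles
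in $\C^\times$ and relative position $w$ at infinity. We have
$\cJ_{w,0}=\cJ_w$.
\end{itheorem}

Our approach is to attach a closed subset of the thick flag variety to
each prime, and study a slice to it at a maximal torus fixed point. In
Section \ref{sec:basic}, we show that this slice only has imaginary
directions, and that it is cut out by classes of simple modules. In
Section \ref{sec:imaginary}, we compare these equations with the
structure of imaginary modules \cite{Kle,McN,TW}. For simply-laced types
in characteristic $0$, the comparison forces the slice to be a point,
and we reach the other non-exceptional cases by an unfolding
construction of Webster \cite{Web}. In Section \ref{sec:loops}, we list
the slices which remain possible in the exceptional case, and use
positivity of the grading to show that they all occur. We don't address
indefinite types.

\section{Basic properties}\label{sec:basic}

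\subsection{Modules and their characters}\label{sec:modules}

Let $\fg$ be a complex affine Lie algebra with vertex set $\Gamma$,
Cartan matrix $c_{ij}=\langle\al_i^\vee,\al_j\rangle$, root lattice $Q$
and null root $\delta$. Let $\fn^+$ and $\fn$ be the subalgebras
generated by the $e_i$ and by the $f_i$, and let $U=U(\fn)$. We write
$\fn_\beta$ and $U_\beta$ for the spaces of weight $-\beta$. The graded
dual $K=\bigoplus U_\beta^*$ is the ring of functions on the
pro-unipotent group $N=\exp(\prod\fn_\beta)$.

Fix a field $\Bbbk$. Let $R(\beta)$ be the KLR algebra over $\Bbbk$
whose polynomials are $Q_{ij}=1$ when $c_{ij}=0$ and
\[
Q_{ij}(y,z)=\epsilon_{ij}(y^{-c_{ij}}-z^{-c_{ji}}),\qquad
\epsilon_{ij}=-\epsilon_{ji}=\pm1,
\]
when $c_{ij}<0$, except that $Q_{01}=-(y-z)^2$ for $\slhat$. A module
will mean an object of $\cC=\bigoplus_\beta R(\beta)\text{-gmod}$, and
we count simple modules up to grading shift. A {\bf word} of $M$ is a
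sequence $\Bi$ with $e(\Bi)M\neq0$. A {\bf prefix} (resp.\ {\bf suffix})
of $M$ is the element of $Q$ obtained by summing the simple roots in an
initial (resp.\ final) segment of a word of $M$. We will use the two
categorification theorems in the following form.

\begin{itemize}
\item The rule $[M](f_{i_1}\cdots f_{i_n})=\dim e(\Bi)M$ defines an
element $[M]\in K$. The classes of simple modules are a basis of $K$, we
have $[M\circ M']=[M][M']$, and restriction is dual to multiplication in
$U$. Simple modules are absolutely simple, and every ungraded simple
module on which the dots are nilpotent can be graded \cite{KLI,KLII}.
\item For $\la$ dominant, the surjection $U\to V(\la)$ embeds the graded
dual $V(\la)^*$ in $K$. Its image is spanned by the simple modules over
the cyclotomic quotients $R^\la$, where we impose the cyclotomic
relation on the rightmost strand. The transpose of $e_i$ sends $[L]$ to
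the class of a finite dimensional graded quotient of $R(\al_i)\circ L$
\cite{KK,LV}.
\end{itemize}

By Frobenius reciprocity, if $L,M,M'$ are simple, then $L$ is a quotient
of $M\circ M'$ exactly when $M\boxtimes M'$ embeds in a restriction of
$L$. In this case, a word of $M$ followed by a word of $M'$ is a word of
$L$. Following \cite{TW}, we call the pair $(M,M')$ {\bf unmixing} if no
non-zero suffix of $M$ is a prefix of $M'$.

\begin{lemma}\label{lem:unmix}
If $(M,M')$ is an unmixing pair of simple modules of weights
$\beta,\gamma$, then $M\circ M'$ has a unique simple quotient $L$. We
have $\Res_{\beta,\gamma}L=M\boxtimes M'$, and $\Res_{\beta,\gamma}$
kills the kernel of $M\circ M'\to L$.
\end{lemma}
\begin{proof}
The Mackey filtration \cite[Prop.~2.18]{KLI} shows that
$\Res_{\beta,\gamma}(M\circ M')=M\boxtimes M'$. This is simple and
generates $M\circ M'$, so it meets every proper submodule in $0$.
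\end{proof}

Choose $\rho$ with $\langle\al_i^\vee,\rho\rangle=1$ for all $i$, and
let $V_n=V(n\rho)\subset V_1^{\otimes n}$. Then $V_n^*$ is spanned by
the $n$-fold products of elements of $V_1^*$, and $K$ is the increasing
union of these spaces. For $w\in W$, let $C_w$ be the unique simple
$R^\rho(\rho-w\rho)$-module. Let $\xi_w\in V_1$ be the vector of weight
$w\rho$ with $\langle[C_w],\xi_w\rangle=1$.

\subsection{Tensor ideals defined}

\begin{definition}
A {\bf tensor ideal} is a Serre subcategory $\cI\subset\cC$ such that
$M\circ M'\in\cI$ whenever $M\in\cI$. It is {\bf prime} if $\cI\neq\cC$
and the modules outside $\cI$ are closed under $\circ$.
\end{definition}

The classes of objects of $\cI$ span an ideal $I\subset K$, and
$M\in\cI$ if and only if $[M]\in I$. This identifies tensor ideals with
the ideals of $K$ spanned by classes of simple modules. Since $K$ is
commutative, tensor ideals are two-sided, and the Serre prime and Serre
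completely prime ideals of \cite{VY} both agree with our primes. The
ideal $0$ is prime.

For a reduced expression $w=s_{i_1}\cdots s_{i_\ell}$, let $U_w$ be the
span of the monomials $f_{i_1}^{a_1}\cdots f_{i_\ell}^{a_\ell}$. Its
image in $V_n$ is the Demazure module $U(\fn^+)\xi_w^{\otimes n}$. This
module is finite dimensional, and contains $\xi_v^{\otimes n}$ exactly
when $v\leq w$ \cite[Ch.~VIII]{Kum}. Thus $U_w$ only depends on $w$, and
so does
\[
\cJ_w=\{M\mid[M](U_w)=0\}.
\]
The words of a product are the shuffles of words of its factors, so
$\cJ_w$ is a prime tensor ideal. Note that $C_v\notin\cJ_w$ if and only
if $v\leq w$. Hence $\cJ_w\neq0$, and the inclusions among these ideals
are as claimed in Theorem \ref{th:A}.

\begin{lemma}\label{lem:long}
For each $m$, any sufficiently long reduced word contains all words of
length $m$ as subsequences. Thus, a non-zero tensor ideal lies in only
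finitely many $\cJ_w$.
\end{lemma}
\begin{proof}
Proper parabolic subgroups of $W$ are finite, so every long enough
segment of a reduced word uses all the letters.
\end{proof}

Let $I_n=I\cap V_n^*$. It is spanned by classes of simple modules. By
the second categorification theorem, it is stable under the transposed
action of $\fn^+$.

\begin{lemma}\label{lem:WI}
If $\cI$ is prime, then $C_w\notin\cI$ if and only if $\cI\subset\cJ_w$.
If moreover $\cI\neq0$, the set $W(\cI)$ of such $w$ is a finite,
non-empty lower set in Bruhat order.
\end{lemma}
\begin{proof}
If $C_w\notin\cI$, then $[C_w]^n\notin I_n$. This class spans its weight
space in $V_n^*$, so $I_n$ kills $\xi_w^{\otimes n}$, and hence kills
$U(\fn^+)\xi_w^{\otimes n}$. Thus $\cI\subset\cJ_w$. The converse holds
since $C_w\notin\cJ_w$. We have $1\in W(\cI)$ since $\cI$ is proper, and
finiteness is Lemma \ref{lem:long}.
\end{proof}

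\subsection{Zero sets}

Let $\widehat V_n$ be the product of the weight spaces of $V_n$. By a
{\bf point}, we mean a non-zero $u\in\widehat V_1$, up to scalar, such
that $u^{\otimes n}\in\widehat V_n$ for all $n$. The set $X$ of points
is Kashiwara's thick flag variety \cite{Kas89}. The torus, the group $N$
and the real root subgroups all act on $X$. We say that $f\in V_n^*$
vanishes at $u$ if $\langle f,u^{\otimes n}\rangle=0$.

A point whose highest weight component is non-zero is the same as a
homomorphism $K\to\C$, so it equals $x\xi_1$ for a unique $x\in N$. We
can translate this chart by $v\in W$. Let
$\Inv(v)=\{\beta>0\mid v^{-1}\beta<0\}$, and let $N_v^+$ and $N^v$ be
the groups with Lie algebras
\[
\fn_v^+=\bigoplus_{\beta\in\Inv(v)}\fg_\beta\subset\fn^+,\qquad\qquad
\prod_{\beta\notin\Inv(v)}\fn_\beta .
\]
Then $(y,x)\mapsto yx\xi_v$ identifies $N_v^+\times N^v$ with the set
$X_v$ where $[C_v]$ doesn't vanish. The regular functions on $X_v$ are
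the ratios $f/[C_v]^n$ for $f\in V_n^*$.

\begin{definition}
The {\bf zero set} $Z(\cI)$ is the set of points where all the spaces
$I_n$ vanish.
\end{definition}

It is stable under the torus and the positive real root subgroups. We
will use the Nullstellensatz freely, since it holds for $\C$-algebras of
countable dimension.

\begin{lemma}\label{lem:detect}
Let $\cI$ be prime and $v\in W(\cI)$. A module $M$ with $[M]\in V_n^*$
lies in $\cI$ if and only if $[M]$ vanishes on $Z(\cI)\cap X_v$.
\end{lemma}
\begin{proof}
If $M\notin\cI$, then $[M][C_v]$ is not nilpotent in $K/I$. Some
homomorphism $K/I\to\C$ is non-zero on it, and this is the required
point. The converse is clear.
\end{proof}

\subsection{Slices}

Fix a non-zero prime $\cI$ and a maximal element $v$ of $W(\cI)$. The
{\bf slice} of $\cI$ at $v$ is
\[
Y=\{x\in N^v\mid x\xi_v\in Z(\cI)\}.
\]
It contains $1$, and $Z(\cI)\cap X_v=N_v^+Y\xi_v$. By Lemma
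\ref{lem:detect}, the pair $(v,Y)$ determines $\cI$. Let
$H=\exp(\prod_k\fn_{k\delta})\subset N^v$. The first step in the next
proof is a classical version of the extremal weight argument used for
quantum groups in \cite{Jos}.

\begin{proposition}\label{prop:imaginary}
We have $Y\subset H$. If $x\in Y$ and $x\xi_v$ has only finitely many
non-zero weight components, then $x=1$.
\end{proposition}
\begin{proof}
Let $x\in Y$, and let $S$ be the set of weights $\mu$ for which the
component $u_\mu$ of $u=x\xi_v$ is non-zero. Suppose $\mu\in S$ is not
the midpoint of two other elements of $S$. Then $u_\mu\otimes u_\mu$ is
a weight component of $u\otimes u$, so it lies in $V_2$. The Casimir
tensor of $\fg$ commutes with $\fg$ on $V_1\otimes V_1$, so it acts on
$V_2$ by $(\rho,\rho)$. Applying it to $u_\mu\otimes u_\mu$ and taking
the part where both factors have weight $\mu$, we find that
$(\mu,\mu)=(\rho,\rho)$. Thus $\mu=w\rho$ for some $w$
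\cite[Prop.~11.4]{Kac}.

Since $[C_w]$ doesn't vanish at $u$, we have $w\in W(\cI)$. We also have
$\xi_w\in U\xi_v$, so $\xi_v\in U(\fn^+)\xi_w$ by the contravariant
form, and $v\leq w$. By maximality, $\mu=v\rho$. If $S$ is finite, its
convex hull therefore has only one vertex, so $u=\xi_v$ and $x=1$.

In general, let $\gamma\colon Q\to\R$ be an injective homomorphism with
$\gamma(\delta)>0$. It is $W$-conjugate to one which is positive on all
simple roots \cite[Prop.~5.8]{Kac}, so $\gamma(v\rho-\mu)$ has a unique
minimum on $S$. The minimizer is not a midpoint, so it is $v\rho$. Hence
$\gamma(v\rho-\mu)\geq0$ for all $\mu\in S$ and a dense set of $\gamma$
in a half-space, which forces $S\subset v\rho-\Z_{\geq0}\delta$. The
subtorus $\ker\delta$ thus fixes the point $u$. It therefore commutes
with $x$, and $x\in H$.
\end{proof}

\begin{corollary}\label{cor:point}
If $Y=\{1\}$, then $\cI=\cJ_v$. In particular, a prime for which
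$V_1^*/I_1$ is finite dimensional is a Demazure ideal.
\end{corollary}
\begin{proof}
The span of $N_v^+\xi_v^{\otimes n}$ is the Demazure module, so the
first claim follows from Lemma \ref{lem:detect}. Under the second
hypothesis, every point of $Z(\cI)$ has finitely many components.
\end{proof}

Next, we describe the equations of $Y$. Let $K^v\subset K$ be the
subring of functions which kill $U\fn_\beta$ for all $\beta\in\Inv(v)$.
By the PBW theorem, restriction identifies $K^v$ with the ring of
functions on $N^v$. The homomorphism $\psi(\beta)=-\hgt(v^{-1}\beta)$ is
positive on $\Inv(v)$ and negative on the other positive roots, so the
PBW theorem also gives
\[
\sum_{\beta\in\Inv(v)}U\fn_\beta=\sum_{\psi(\gamma)>0}UU_\gamma .
\]
Thus $[M]\in K^v$ if and only if $\psi\leq0$ on all suffixes of $M$.
Note that this condition passes to subquotients. Define
\[
\res\colon V_n^*\to K^v,\qquad
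(\res f)(x)=\langle f,(x\xi_v)^{\otimes n}\rangle .
\]
These maps are multiplicative. Their images exhaust $K^v$, by our
description of the functions on $X_v$.

\begin{proposition}\label{prop:based}
For any $v\in W$ and any simple $L$ with $[L]\in V_n^*$, the function
$\res[L]$ is either $0$ or a positive multiple of the class of a simple
module. Consequently, the slice $Y$ is the zero set of an ideal
$I^v\subset K^v$ spanned by classes of simple modules.
\end{proposition}
\begin{proof}
Let $\gamma=n(\rho-v\rho)$, let $C$ be the unique simple
$R^{n\rho}(\gamma)$-module, and let $L$ have weight $\beta+\gamma$. The
composition factors of $\Res_{\beta,\gamma}L$ have the form
$M\boxtimes C$, and $\res[L]$ is a positive multiple of the sum of the
classes $[M]$. If this is non-zero, choose a simple submodule
$M\boxtimes C$. Since $\res[L]\in K^v$, we have $\psi\leq0$ on the
suffixes of $M$. If $\kappa\neq0$ is a prefix of $C$, then
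$nv\rho+\kappa$ is a weight of $V_n$, so $\psi(\kappa)>0$. Thus $(M,C)$
is unmixing, and $\Res_{\beta,\gamma}L=M\boxtimes C$ by Lemma
\ref{lem:unmix}. For the last claim, take $I^v=\sum_n\res(I_n)$.
\end{proof}

\section{Relation to imaginary modules}\label{sec:imaginary}

\subsection{Equations for the slice}\label{sec:equations}

In this subsection and the next, we assume that $\fg$ is symmetric and
$\operatorname{char}\Bbbk=0$. We keep the notation $\cI,v,Y$. Realize
$\fg$ using $\fg_0[t,t^{-1}]$, where $\fg_0$ is simple of rank $r$ and
$t$ has weight $-\delta$. We identify the root lattice of $\fg_0$ with
$Q/\Z\delta$, and its roots with its coroots.

Choose an injective homomorphism $\varphi\colon Q/\Z\delta\to\R$ which
is positive on $\Inv(v)$; a small perturbation of $\hgt+\psi$ will do.
It defines a positive system for $\fg_0$. Let $\eta_1,\dots,\eta_r$ be
its simple roots and $\varphi_1,\dots,\varphi_r$ the dual basis. We
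write elements of $H$ as
\[
h=\exp a(t),\qquad a(t)=\sum_{j=1}^ra_j(t)\eta_j,\qquad
a_j(t)\in t\C[[t]].
\]
Call a module of weight $n\delta$ {\bf $\varphi$-semicuspidal} if
$\varphi\leq0$ on all its suffixes. We need the following result of
McNamara, applied to the convex order given by the slopes
$-\varphi(\beta)/\hgt(\beta)$. See also \cite{Kle,TW}.

\begin{theorem}[\cite{McN}]\label{th:McN}
There are simple $R(\delta)$-modules $L_1,\dots,L_r$, and a simple
summand $L_j(\mu)$ of $L_j^{\circ|\mu|}$ for each partition $\mu$, such
that:
\begin{enumerate}
\item the modules $L_1(\mu_1)\circ\cdots\circ L_r(\mu_r)$ are simple,
$\varphi$-semicuspidal and pairwise non-isomorphic;
\item the module $L_j$ only depends on the chamber coweight $\varphi_j$.
In particular, it is $\varphi'$-semicuspidal for each injective
$\varphi'$ close enough to $\varphi_j$.
\end{enumerate}
\end{theorem}

Let $\cA\subset K^v$ be the subring spanned by the functions of weight
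in $\Z\delta$ which kill $UU_\gamma$ whenever $\varphi(\gamma)>0$. Order
a PBW basis so that the root vectors with $\varphi<0$ come first and
those with $\varphi>0$ come last. We then see that an element of $\cA$
is determined by its restriction to $H$. The space of functions on $H$
of weight $n\delta$ has dimension equal to the number of
$r$-multipartitions of $n$. Hence $\cA\cong\C[H]$, and the modules in
Theorem \ref{th:McN}(1) give a basis of $\cA$.

\begin{lemma}\label{lem:equations}
The slice $Y$ is the zero set in $H$ of the ideal $I^v\cap\cA$, which is
spanned by part of this basis.
\end{lemma}
\begin{proof}
Both $I^v$ and $\cA$ are spanned by classes of simple modules, so their
intersection is as well. By Proposition \ref{prop:imaginary}, $Y$ is a
closed subset of $H$. If $f\in\cA$ vanishes on $Y$, then a power of $f$
lies in $I^v$, and thus in $I^v\cap\cA$.
\end{proof}

\begin{lemma}\label{lem:colors}
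The restriction of $[L_j(\mu)]$ to $H$ only depends on $a_j$.
\end{lemma}
\begin{proof}
Let $f=[L_j(\mu)]$. The elements $\theta\in\fn$ with $f(U\theta)=0$ form
a Lie subalgebra. If $\beta$ is a positive real root with
$\varphi_j(\beta)=0$, there are injective $\varphi'$ arbitrarily close
to $\varphi_j$ with $\varphi'(\beta)>0$. Since $L_j(\mu)$ is
$\varphi'$-semicuspidal, the subalgebra contains $\fn_\beta$. Taking
brackets of these root spaces, it contains $\eta_kt^m$ for all $k\neq j$
and $m\geq1$.
\end{proof}

So far we have used that $Y$ is cut out by simple modules. The action of
$\fn^+$ imposes a condition of a very different kind.

\begin{lemma}\label{lem:polynomial}
Let $h=\exp a(t)\in Y$, and let $\eta$ be a root of $\fg_0$ with
$\varphi(\eta)>0$. Then $P_\eta=\exp\big((\eta,a(t))\big)$ is a
polynomial. Its degree is at most the number $\ell_\eta$ of roots in
$\Inv(v)$ which are congruent to $\eta$ modulo $\delta$.
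\end{lemma}
\begin{proof}
Let $\theta\in\fg_0$ be a root vector for $-\eta$, and let $k$ be
maximal with $\theta t^k\in\fn^+$. Then $\theta t^{k+m}\xi_v\neq0$ for
$m>\ell_\eta$.

The point $\exp(\theta t^k)h\xi_v$ lies in
$Z(\cI)\cap X_v\subset N_v^+H\xi_v$. Since $\varphi$ is positive on
$\Inv(v)$, all its weights $v\rho-\kappa$ satisfy
$\varphi(\kappa)\leq0$. On the other hand, the weights of
$(\theta t^k)^nh\xi_v$ satisfy $\varphi(\kappa)=n\varphi(\eta)$. Thus
$\theta t^k$ kills $h\xi_v$. If $P_\eta=\sum P_mt^m$, this says that
\[
0=h^{-1}(\theta t^k)h\,\xi_v=\sum_mP_m\,\theta t^{k+m}\xi_v .
\]
The terms have distinct weights, so $P_m=0$ for $m>\ell_\eta$.
\end{proof}

\subsection{The simply-laced case}

These conditions are incompatible as soon as $\fg_0$ has two adjacent
nodes.

\begin{proposition}\label{prop:ADE}
If $r\geq2$, then $Y=\{1\}$. Thus Theorem \ref{th:A} holds for
simply-laced $\fg$ in characteristic $0$.
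\end{proposition}
\begin{proof}
Suppose $1\neq\exp(\sum a_j\eta_j)\in Y$. Let $D$ be the determinant of
the Cartan matrix of $\fg_0$. The inverse of this matrix has strictly
positive entries in $\frac1D\Z$, so $\exp(Da_j)$ is a product of
positive powers of all the polynomials $P_{\eta_1},\dots,P_{\eta_r}$.
These are not all constant. Hence $\exp(Da_j)$ is a non-constant
polynomial for every $j$.

Now replace $a_1$ by $0$. By Lemma \ref{lem:colors}, the value of
$[L_1(\mu_1)]\cdots[L_r(\mu_r)]$ is unchanged if $\mu_1$ is empty, and
becomes $0$ otherwise. By Lemma \ref{lem:equations}, the new element is
still in $Y$. For this element, we have
\[
P_{\eta_1}^{D}=\prod_{j\text{ adjacent to }1}\exp(Da_j)^{-1}.
\]
The right side is not a polynomial, contradicting Lemma
\ref{lem:polynomial}. We conclude by Corollary \ref{cor:point}.
\end{proof}

\subsection{Unfolding}

We return to arbitrary $\fg$ and $\Bbbk$. Webster \cite[\S 2.7]{Web}
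shows that completing a KLR algebra at non-zero eigenvalues of the dots
gives the completed KLR algebra of a covering graph, and that roots of
unity produce a symmetric cover of a non-symmetric Cartan matrix. We
need to combine this with specialization, so we give the argument in the
form we use. Tildes will denote objects attached to the cover, over a
field of characteristic $0$.

\begin{proposition}\label{prop:unfold}
Outside the exceptional case, there is a simply-laced affine diagram
$\tilde\Gamma$ and a surjection $\pi\colon\tilde\Gamma\to\Gamma$ such
that:
\begin{enumerate}
\item no fiber contains an edge, and for $i\neq j$ each vertex over $j$
has exactly $-c_{ij}$ neighbors over $i$;
\item the ring map $\pi_*\colon\tilde K\to K$ dual to
$f_i\mapsto\sum_{\pi(k)=i}\tilde f_k$ sends classes of modules to
classes of modules.
\end{enumerate}
\end{proposition}

Note that (1) ensures that the sums of the $\tilde e_k$, of the
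$\tilde f_k$ and of the $\tilde\al_k^\vee$ over the fibers satisfy the
relations of $[\fg,\fg]$, so $\pi_*$ is defined.

\begin{proof}
We may assume that $\Bbbk$ is $\C$ or $\overline{\mathbb F}_p$. Choose a
complete discrete valuation ring $\mathcal O$ of characteristic $0$ with
residue field $\Bbbk$ which contains the roots of unity used below. Let
$\varpi$ be a uniformizer and $F$ the fraction field. Let $d_i$ be the
coprime positive integers with $d_ic_{ij}=d_jc_{ji}$, and let $d$ be the
largest of them.

If $\fg\neq\slhat$, define $Q_{ij}$ over $\mathcal O$ by the same
formulas, and let $S_i=\{(\zeta\varpi)^{d_i}\mid\zeta^d=1\}$. If
$\fg=\slhat$, choose $\zeta$ of order $p^2$, lift $Q_{01}$ to
$-(y-\zeta z)(y-\zeta^{-1}z)$, and let
$S_i=\varpi\zeta^i\langle\zeta^2\rangle$. In both cases, the vertices of
$\tilde\Gamma$ are the pairs $(i,m)$ with $m\in S_i$, and for $i\neq j$
we join $(i,m)$ to $(j,m')$ when $Q_{ij}(m,m')=0$.

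For $\slhat$, this graph is a cycle of even length at least $4$. In the
other types, $-d_ic_{ij}=\max(d_i,d_j)$ divides $d$ for adjacent $i,j$.
Thus $Q_{ij}(y,m')$ has $-c_{ij}$ distinct roots, all in $S_i$, which
proves (1). The fiber over a node with $d_i=d$ is a single vertex, so
$\tilde\Gamma$ is connected. By (1), the dual Kac labels of $\Gamma$
pull back to a positive null vector of its Cartan matrix, so
$\tilde\Gamma$ is affine.

For (2), complete the polynomial representation of $R_F(\beta)$ at the
points $(m_1,\dots,m_n)\in S_{i_1}\times\cdots\times S_{i_n}$. The
result is a sum of power series rings indexed by words in
$\tilde\Gamma$. We use the coordinates $\tilde y_k$ given by
$y_k=m_k\exp(d_{i_k}\tilde y_k)$. Then $Q_{i_ki_{k+1}}(y_k,y_{k+1})$ is
a unit times $\tilde y_k-\tilde y_{k+1}$ if the two lifted letters are
adjacent, and a unit otherwise. Likewise, for $i_k=i_{k+1}$, the
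difference $y_k-y_{k+1}$ is a unit times $\tilde y_k-\tilde y_{k+1}$ if
$m_k=m_{k+1}$, and a unit otherwise. Orient $\tilde\Gamma$ by lifting an
orientation of $\Gamma$. The crossing $\tau_k$ then acts as a unit times
$\tilde\tau_k-1$ if $i_k=i_{k+1}$ and $m_k\neq m_{k+1}$, and as a unit
times $\tilde\tau_k$ in all other cases. The completed KLR algebra of
$\tilde\Gamma$ acts faithfully here, so it receives a homomorphism from
$R_F(\beta)$.

A module $\tilde M$ thus becomes an $R_F(\beta)$-module, in which
$e(\Bi)$ acts as the sum of the idempotents for the lifts of $\Bi$. The
eigenvalues of the dots lie in $\varpi\mathcal O$, and
$R_{\mathcal O}(\beta)$ is finitely generated as a module over
$\mathcal O[y_1,\dots,y_n]$. Hence $\tilde M$ has an
$R_{\mathcal O}(\beta)$-stable lattice. Its reduction modulo $\varpi$
has nilpotent dots, so its composition factors can be graded. The sum of
their classes is $\pi_*[\tilde M]$.
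\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
Let $\cI$ be prime. By Proposition \ref{prop:unfold}(2), the modules
$\tilde M$ with $\pi_*[\tilde M]\in I$ form a prime tensor ideal
$\tilde\cI$. Choose a dominant weight $\tilde\la$ whose values on the
simple coroots in each fiber sum to $1$. The module $V(\tilde\la)$ is
integrable over $[\fg,\fg]$, so its highest weight vector generates a
copy of $V_1$ \cite[Cor.~10.4]{Kac}. Thus $\pi_*$ maps $V(\tilde\la)^*$
onto $V_1^*$.

By Proposition \ref{prop:ADE}, the ideal $\tilde\cI$ is either $0$ or a
Demazure ideal. Suppose it is $0$. For each $w$, some simple class in
$V(\tilde\la)^*$ maps to a non-zero multiple of $[C_w]$, since $[C_w]$
spans its weight space. Hence $C_w\notin\cI$ for all $w$, and $\cI=0$ by
Lemma \ref{lem:WI}. If $\tilde\cI$ is a Demazure ideal, only finitely
many simple modules in $V(\tilde\la)^*$ lie outside it. Then $V_1^*/I_1$
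is finite dimensional, and Corollary \ref{cor:point} applies.
\end{proof}

\subsection{The ascending chain condition}

Let $J_w\subset K$ be the span of the classes in $\cJ_w$. For the
canonical basis, the first claim below is due to Kashiwara \cite{Kas93}.
We include a proof which works for any $\fg$ and $\Bbbk$.

\begin{lemma}\label{lem:noetherian}
We have $J_w=U_w^\perp$, and $K/J_w$ is a finitely generated algebra.
\end{lemma}
\begin{proof}
Let $\{L^\vee\}$ be the basis of $U$ dual to the simple modules. We must
show that $L^\vee\in U_w$ if $L\notin\cJ_w$. We induct on $\ell(w)$, the
case $w=1$ being clear. Write $w=s_iw'>w'$, and let
$a=\varepsilon_i(L)$ be the largest number of $i$'s at the start of a
word of $L$. Then $L$ is a quotient of $L(i^a)\circ L_0$, where $L(i^a)$
is the simple $R(a\al_i)$-module and $L_0$ is simple with
$\varepsilon_i(L_0)=0$. Since $\cJ_w$ is an ideal, $L_0\notin\cJ_w$. No
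word of $L_0$ starts with $i$, so $L_0\notin\cJ_{w'}$. By induction,
$f_i^aL_0^\vee\in U_w$.

By Lemma \ref{lem:unmix}, $f_i^aL_0^\vee$ is a non-zero multiple of
$L^\vee$ plus a combination of elements $M^\vee$ with
$\varepsilon_i(M)>a$. Each $M$ which occurs is non-zero on $U_w$, so
$M^\vee\in U_w$ by descending induction on $\varepsilon_i$. Thus
$L^\vee\in U_w$.

Finally, $K$ is generated by $V_1^*$, whose image in $K/U_w^\perp$ is
dual to a Demazure module.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
Let $\cI\neq0$ be a tensor ideal. By Theorem \ref{th:A} and Lemma
\ref{lem:long}, there is a $w$ such that every prime containing $\cI$
contains $\cJ_w$. As for rings, a tensor ideal which is maximal among
those avoiding the powers of a module is prime. Thus every module in
$\cJ_w$ has a power in $\cI$.

For $L$ simple, let $\run(L)$ be the least $k$ such that $L$ has a word
of the form $i_1^{a_1}\cdots i_k^{a_k}$. Let $m=\ell(w)+1$, so that
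$\run(L)\geq m$ implies $L\in\cJ_w$. Let $T$ be the set of simple
modules in $\cJ_w$ with $\run\leq m$. By Lemma \ref{lem:long}, $T$ is
disjoint from some $\cJ_{w'}$. By Lemma \ref{lem:noetherian}, finitely
many elements of $T$, together with $\cJ_{w'}$, generate a tensor ideal
containing $T$. A simple module in a sum of tensor ideals lies in one of
them, so each element of $T$ lies in the ideal generated by one of these
finitely many modules. Hence there is an $n$ such that any product of
$n$ elements of $T$ lies in $\cI$.

We claim that a simple $L$ with $\run(L)\geq m$ is a quotient of
$L'\circ M$ with $L'$ simple and $M\in T$. Among the surjections
$L'\circ M\to L$ with $L',M$ simple and $M\in\cJ_w$, choose one where
$M$ has least height; one exists since we can take $M=L$. Write $M$ as a
quotient of $L(i)\circ M'$ with $M'$ simple. Then $L$ is a quotient of
$L''\circ M'$ for some composition factor $L''$ of $L'\circ L(i)$. By
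minimality $M'\notin\cJ_w$, so $\run(M)\leq\run(M')+1\leq m$. This
proves the claim.

Since $\run(L')\geq\run(L)-m$, we can apply the claim $n$ times whenever
$\run(L)\geq nm$, and conclude that $L\in\cI$. By Lemma \ref{lem:long},
this shows that $\cJ_{w''}\subset\cI$ for some $w''$. Any chain above
$\cI$ then stabilizes by Lemma \ref{lem:noetherian}. For the last
statement, take $\cI$ to be generated by $M$, and note that only
finitely many simple $R^\la$-modules are non-zero on the finite
dimensional image of $U_{w''}$ in $V(\la)$.
\end{proof}

\section{The geometry of rational loops}\label{sec:loops}

We now turn to the exceptional case. We use the matrices
\[
f_0=tE_{12},\qquad f_1=E_{21},\qquad e_0=t^{-1}E_{21},\qquad e_1=E_{12}.
\]
Then $X=SL_2(\C((t)))/B$, where $B\subset SL_2(\C[t^{-1}])$ consists of
the loops which are upper triangular at $t=\infty$. By the symmetry of
the diagram, it is enough to study $v=s_0s_1s_0\cdots$, of any length
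$\ell\geq0$. The spaces $\fn_\beta$ for $\beta\in\Inv(v)$ are spanned by
$E_{12}t,\dots,E_{12}t^\ell$, and we take $\varphi(\al_0)=1$,
$\varphi(\al_1)=-1$.

\subsection{The possible slices}

Write $h\in H$ as $\diag(g^{-1},g)$ with $g\in1+t\C[[t]]$, and let
$P=g^2$. Then
\[
h^{-1}E_{12}h=PE_{12},\qquad h^{-1}E_{21}h=P^{-1}E_{21},
\]
so $P$ is the series of Lemma \ref{lem:polynomial}. Let $Y_b\subset H$
be the set where $g$ is a polynomial of degree at most $b$.

The imaginary Jacobi--Trudi formula of Kleshchev and Muth
\cite[Thm.~B]{KM} says that the simple classes in $\cA$ are the Schur
functions $\schur_\mu$, where the elementary symmetric function
$\schur_{(1^n)}$ is the class of the module $A_n$ with character
$(01)^n$. As a function on $N$, the class $[A_n]$ is the coefficient of
$t^n$ in the upper left matrix entry. Therefore
\[
\sum_n\schur_{(1^n)}(h)t^n=g(t)^{-1},\qquad
\sum_n\schur_{(n)}(h)t^n=g(-t).
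\]
In particular, if $\mu'$ denotes the transposed partition, then
\begin{equation}\label{eq:schur}
\schur_\mu(h)=\schur_{\mu'}(z_1,\dots,z_b)\qquad\text{when}\qquad
g=\prod_{i=1}^b(1-z_it).
\end{equation}

\begin{proposition}\label{prop:Yb}
If $\cI$ is a non-zero prime and $v$ is maximal in $W(\cI)$, then
$Y=Y_b$ for some $b$ with $2b\leq\ell$.
\end{proposition}
\begin{proof}
Let $\Sigma$ be the set of $\mu$ with $\schur_\mu\notin I^v$. By Lemma
\ref{lem:equations}, $Y$ is cut out by the $\schur_\mu$ with
$\mu\notin\Sigma$. By the Pieri rule, $\Sigma$ is closed under passing
to subdiagrams.

At $g=(1+t)^{-1}$, the only non-zero Schur functions are those with at
most one row. This element is not in $Y$, by Lemma \ref{lem:polynomial}.
Hence $(n)\notin\Sigma$ for $n\gg0$, and $g$ is a polynomial at every
point of $Y$. Let $b$ be the largest degree which occurs. Then
$2b\leq\ell$ by Lemma \ref{lem:polynomial}. At a point of degree $b$, we
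have $\schur_{(b^n)}=(z_1\cdots z_b)^n\neq0$, so $\Sigma$ contains every
partition with at most $b$ columns. All other Schur functions vanish on
$Y_b$ by \eqref{eq:schur}, so $Y_b\subset Y$.
\end{proof}

\subsection{A positivity calculation}

We must now show that each $Y_b$ is a slice. The modules whose classes
vanish on a given set of points need not be closed under subquotients,
so we will prove that enough of these points are non-negative on all
simple modules. Fix $b$ with $2b\leq\ell$.

Grade every simple module to be self-dual. For simple $M,M'$, let
$a_L(q)$ be the graded multiplicity of $L$ in $M\circ M'$. We first
compute the derivatives $a_L'(1)$; this is a form of the usual formula
for the semiclassical limit of $U_q(\fn)$. Let $\{\theta_\nu\}$ and
$\{\theta^\nu\}$ be bases of weight vectors of $\fn$ and $\fn^+$ which
are dual under the invariant form. Identify $U$ with the Verma module
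$Uo$ of highest weight $0$.

\begin{lemma}\label{lem:derivative}
For $x\in N$, we have
\[
\sum_La_L'(1)\,[L](x)=\sum_\nu
\langle[M'],\theta_\nu xo\rangle\,\langle[M],\theta^\nu xo\rangle .
\]
\end{lemma}
\begin{proof}
Let $\Theta=\sum\theta_\nu\otimes\theta^\nu$, acting on $Uo\otimes Uo$.
It kills $o\otimes o$, and invariance of the form gives
$[\Theta,\Delta(f_i)]=f_i\otimes\al_i^\vee$ \cite[Lemma~2.4]{Kac}. Thus
\[
\Theta\,\Delta(f_{i_1}\cdots f_{i_n})(o\otimes o)
=\sum_{J\subset\{1,\dots,n\}}\deg(J)\,f_Jo\otimes f_{J^c}o,\qquad
\deg(J)=-\!\!\sum_{\substack{k<l\\k\in J,\ l\notin J}}\!\!
(\al_{i_k},\al_{i_l}),
\]
where $f_J$ is the ordered product of the $f_{i_k}$ with $k\in J$. On
the other hand, the shuffle formula reads
\[
\dim_qe(\Bi)(M\circ M')=\sum_Jq^{\deg(J)}
\dim_qe(\Bi_J)M'\cdot\dim_qe(\Bi_{J^c})M .
\]
Differentiate this at $q=1$. Graded dimensions of self-dual modules have
derivative $0$ there, so we find that
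$\sum_La_L'(1)[L](u)=\langle[M']\otimes[M],\Theta\Delta(u)(o\otimes o)\rangle$
for all $u\in U$. Now use that $x$ is group-like.
\end{proof}

\begin{lemma}\label{lem:vanish}
If $[M']\in K^v$ and $\varphi$ is positive on the weight of $M'$, then
$\sum_La_L'(1)[L](h)=0$ for all $h\in Y_b$.
\end{lemma}
\begin{proof}
For reasons of weight, the only terms of Lemma \ref{lem:derivative}
which can contribute are those with $\theta_\nu=E_{12}t^m$ and
$\theta^\nu=E_{21}t^{-m}$ for $m\geq1$. Write $P=\sum P_jt^j$ and
$P^{-1}=\sum\bar P_jt^j$. Moving these root vectors past $h$, the sum
becomes
\[
\sum_{j\geq1,\ k\geq0}\Big(\sum_{m\geq1}P_{j-m}\bar P_{k+m}\Big)\,
[M'](h\cdot E_{12}t^j)\,[M](h\cdot E_{21}t^k).
\]
Since $[M']\in K^v$, only $j>\ell$ can contribute. For such $j$, we have
$P_{j-m}=0$ whenever $m\leq0$, since $\deg P\leq2b\leq\ell$. The inner
sum is then the coefficient of $t^{j+k}$ in $PP^{-1}$, which is $0$.
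\end{proof}

The other ingredient is positivity of the grading. In symmetric type and
characteristic $0$, the graded multiplicity of a simple module $L'$ in
the projective cover of a simple module $L$ lies in
$\delta_{L,L'}+q\Z_{\geq0}[[q]]$. This follows from the realization of
$R(\beta)$ as the Ext-algebra of a semi-simple complex \cite{VV}; see
also \cite[\S 4.2]{Web}. Let $Y_b^+\subset Y_b$ be the Zariski dense set
where $g=\prod_{i=1}^b(1-z_it)$ with all $z_i\geq0$.

\begin{proposition}\label{prop:positive}
If $h\in Y_b^+$, then $[L](h)\geq0$ for every simple $L$ with
$[L]\in K^v$.
\end{proposition}
\begin{proof}
We may assume that $L$ has weight $n\delta$, since otherwise $[L](h)=0$.
Among the suffixes of $L$ which maximize $\varphi$, let $\gamma$ be the
one of least height. There are finitely many simple modules of weight
$n\delta$, and we induct on $(\varphi(\gamma),-\hgt(\gamma))$ in
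lexicographic order. If $\gamma=0$, then $[L]\in\cA$ is a Schur
function, and the result follows from \eqref{eq:schur}.

Otherwise $\varphi(\gamma)>0$. Choose a simple submodule $M\boxtimes M'$
of $\Res_{n\delta-\gamma,\gamma}L$. By the choice of $\gamma$, we have
$\varphi\leq0$ on the suffixes of $M$, and $\varphi>0$ on the non-zero
prefixes of $M'$. Thus $(M,M')$ is unmixing, and $L$ is the unique
simple quotient of $M\circ M'$. No shift occurs, since $M\boxtimes M'$
is self-dual. By Lemma \ref{lem:unmix} and positivity of the grading,
\[
a_L(q)=1,\qquad a_{L'}(q)\in q\Z_{\geq0}[q]\quad\text{for }L'\neq L.
\]

We have $[M]\in K^v$ because $\varphi$ is positive on $\Inv(v)$, and
$[M']\in K^v$ because the suffixes of $M'$ are suffixes of $L$. Hence
each composition factor $L'\neq L$ of $M\circ M'$ has class in $K^v$. A
suffix of $L'$ is the sum of a suffix of $M$ and a suffix of $M'$. The
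value of $\varphi$ on it is at most $\varphi(\gamma)$, with equality
only if it lies in $\gamma+\Z_{\geq0}\delta$. It can't equal $\gamma$,
by Lemma \ref{lem:unmix}. Thus $L'$ precedes $L$, and $[L'](h)\geq0$ by
induction.

Lemma \ref{lem:vanish} now gives $\sum_{L'\neq L}a_{L'}'(1)[L'](h)=0$.
All the terms are non-negative, and $a_{L'}'(1)>0$ for each $L'$ which
occurs. Hence $[L'](h)=0$ for all of them. It follows that
$[L](h)=[M](h)[M'](h)$, and this is $0$ since $\gamma\notin\Z\delta$.
\end{proof}

\subsection{The new primes}

Let $O_{v,b}=N_v^+Y_b\xi_v$. This is a torus-stable closed subset of
$X_v$, isomorphic to an affine space of dimension $\ell+b$.

\begin{definition}
Let $\cI_{v,b}$ consist of the modules $M$ such that $[M]$, viewed in
any $V_n^*$ which contains it, vanishes on $O_{v,b}$.
\end{definition}

The choice of $n$ doesn't matter, since $O_{v,b}$ is irreducible and
$1\in V_1^*$ doesn't vanish identically on $N_v^+\xi_v$.

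\begin{proposition}\label{prop:exist}
The subcategory $\cI_{v,b}$ is a non-zero prime tensor ideal. The
element $v$ is maximal in $W(\cI_{v,b})$, and the slice at $v$ is $Y_b$.
\end{proposition}
\begin{proof}
Let $h\in Y_b$, and let $\mathfrak s\subset\fn^+$ be the stabilizer of
the line through $h\xi_v$. Conjugating by $h$ and using
$\deg P\leq\ell$, we see that $\mathfrak s$ contains
\[
E_{12}t^{-m}\ \ (m\geq0),\qquad(E_{11}-E_{22})t^{-m}\ \ (m\geq1),\qquad
PE_{21}t^{-m}\ \ (m>\ell).
\]
The algebra $\fn_v^+$ is spanned by $E_{21}t^{-m}$ for $1\leq m\leq\ell$,
and $P(0)=1$. Thus $\fn^+=\fn_v^++\mathfrak s$, so
$U(\fn^+)(h\xi_v)^{\otimes n}=U(\fn_v^+)(h\xi_v)^{\otimes n}$. It
follows that $f\in V_n^*$ vanishes on $O_{v,b}$ if and only if
\begin{equation}\label{eq:test}
\langle f,e_{i_1}\cdots e_{i_k}(h\xi_v)^{\otimes n}\rangle=0
\qquad\text{for all words $\Bi$ and all $h\in Y_b^+$.}
\end{equation}
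The transposes of the $e_i$ preserve classes of modules. By Propositions
\ref{prop:based} and \ref{prop:positive}, the pairings in
\eqref{eq:test} are therefore non-negative when $f$ is the class of a
module. Hence $\cI_{v,b}$ is a Serre subcategory. It is clearly a proper
tensor ideal, and it is prime since $O_{v,b}$ is irreducible.

We have $v\in W(\cI_{v,b})$. If $v$ were not maximal, this set would
contain a cover $w=s_\beta v$, with $\beta\notin\Inv(v)$ a positive real
root. Let $D_n\subset V_n$ be the annihilator of all $f\in V_n^*$ which
vanish on $O_{v,b}$. It is graded by weight, and $\fn^+$-stable by
\eqref{eq:test}. Since $[C_w]^n$ doesn't vanish on $O_{v,b}$, the space
$D_n$ contains $\xi_w^{\otimes n}$. It thus contains the whole
$\mathfrak{sl}_2$-string from this vector to $\xi_v^{\otimes n}$. For
$0\neq\theta\in\fn_\beta$, the point $\exp(\theta)\xi_v\in X_v$ then
satisfies all the equations of $O_{v,b}$. This is impossible, as
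$\exp(\theta)\notin H$. So $v$ is maximal, and in particular
$\cI_{v,b}\neq0$.

By Proposition \ref{prop:Yb}, the slice is $Y_{b'}$ for some $b'\geq b$.
By Proposition \ref{prop:based}, there is a simple $L$ such that
$\res[L]$ is a non-zero multiple of $\schur_{(b+1)}$. Since $\varphi$ is
positive on $\Inv(v)$, comparing weights gives
$\langle[L],(yh\xi_v)^{\otimes n}\rangle=(\res[L])(h)$ for $y\in N_v^+$
and $h\in H$. This is $0$ for $h\in Y_b$, so $L\in\cI_{v,b}$. Thus
$\schur_{(b+1)}$ vanishes on the slice, and $b'=b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:C}]
We now allow $v$ to start with either letter. If it starts with $s_1$,
then $Y_b$ consists of the matrices $\diag(g,g^{-1})$ with $\deg g\leq b$.
By Lemma \ref{lem:detect} and Propositions \ref{prop:Yb} and
\ref{prop:exist}, the non-zero primes are exactly the $\cI_{v,b}$ with
$2b\leq\ell(v)$. It remains to find the repetitions in this list.

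Write $v=(s_0s_1)^bw$ or $v=(s_1s_0)^bw$, with $\ell(w)=\ell(v)-2b$. The
element $s_0s_1$ is represented by $\diag(t,t^{-1})$. If
$\bar g=t^{-b}g\in\C[t^{-1}]$, then the point $h\xi_v$ is the coset of
\[
\diag(\bar g^{-1},\bar g)\,w\qquad\text{or}\qquad
\diag(\bar g,\bar g^{-1})\,w,
\]
respectively. A rational loop has a relative position at infinity,
namely its Iwahori double coset in $SL_2(\C((t^{-1})))$. This is
unchanged by multiplying by $B$ on either side. When $\deg g=b$, the
polynomial $\bar g$ is a unit at infinity. Thus a generic point of
$O_{v,b}$ has relative position $w$, and has $b$ poles in $\C^\times$.

Suppose $\cI_{v,b}=\cI_{v',b'}$. If $v=v'$, then $b=b'$ by Proposition
\ref{prop:exist}. Otherwise $v$ and $v'$ are distinct maximal elements
of the same set, so they have equal length and start with different
letters. The sets $O_{v,b}$ and $O_{v',b'}$ are irreducible open subsets
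of the same zero set, and they meet because $[C_{v'}]$ doesn't vanish on
$O_{v,b}$. Hence their generic relative positions $w,w'$ agree. But $w$
is either $1$ or starts with the same letter as $v$, and similarly for
$w'$. Thus $w=w'=1$ and $b=b'$.

Conversely, let $v=(s_0s_1)^b$ and $v'=(s_1s_0)^b$. For $g$ of degree
$b$, let $c=(\bar g/\bar g(\infty))^2-1\in t^{-1}\C[t^{-1}]$. Then
\[
\begin{pmatrix}1&1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\c&1\end{pmatrix}
\begin{pmatrix}\bar g^{-1}&0\\0&\bar g\end{pmatrix}
=\begin{pmatrix}\bar g&0\\0&\bar g^{-1}\end{pmatrix}
\begin{pmatrix}\bar g(\infty)^{-2}&1\\c&\bar g^2\end{pmatrix}.
\]
The last matrix lies in $B$, and the first two are products of elements
of positive real root subgroups. Hence $Z(\cI_{v,b})$ contains a dense
subset of $Y_b\xi_{v'}$, and so contains $O_{v',b}$. This gives
$\cI_{v,b}\subset\cI_{v',b}$, and equality follows by symmetry.

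Thus $\cJ_{w,b}=\cI_{v,b}$ is well defined, and each non-zero prime
arises from exactly one pair $(w,b)$. We have $\cJ_{w,0}=\cJ_w$ by
Corollary \ref{cor:point}.
\end{proof}

\begin{example}
Take $w=1$, $b=1$ and $g=1-t$. The identity
\[
\begin{pmatrix}1&1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\t^{-1}&1\end{pmatrix}
\begin{pmatrix}\bar g^{-1}&0\\0&\bar g\end{pmatrix}
=\frac1{1-t}\begin{pmatrix}1+t&4t\\1&1+t\end{pmatrix}
\begin{pmatrix}1&t^{-1}-3\\0&1\end{pmatrix}
\]
shows that the loop from the introduction lies in $Z(\cJ_{1,1})$. All
the Taylor coefficients of its upper left entry are non-zero, so
$\cJ_{1,1}$ contains no $A_n$. On the other hand, $\cJ_{1,1}$ contains
$C_{s_0s_1s_0}$, since $s_0s_1$ is maximal in $W(\cJ_{1,1})$. Thus, in
characteristic $0$, the module $A_n$ is never a composition factor of a
product $C_{s_0s_1s_0}\circ M$. In characteristic $p$, it is one for all
large $n$, by Theorem \ref{th:B}.
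\end{example}

\end{document}
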